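\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corox}[thmx]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Res}{Res}

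\title[Thin surface groups of prescribed genus]{Zariski-dense Hitchin surface groups of prescribed genus in non-uniform lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct thin Hitchin representations whose genus does not depend on the lattice within its commensurability class. Every genus $g\geq2$ occurs, in infinitely many mapping class group orbits, in every lattice commensurable with $\SU(I_n,\sigma;\Z[\sqrt d])$ ($n\geq7$ odd) or with $\SO(I_{k+1,k},\Z)$ ($k\geq3$). For $n\geq3$, the genus $g$ occurs in all finite index subgroups of $\SL(n,\Z)$ if and only if $g$ is odd or $n\not\equiv2 \pmod 4$. As a consequence, if $p\geq7$ is prime, every non-uniform lattice of $\SL(p,\R)$ contains thin Hitchin representations of every genus.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\Lambda$ be a lattice in a semisimple algebraic group $G$. A subgroup of $\Lambda$ is \emph{thin} when it is Zariski-dense in $G$ and has infinite index in $\Lambda$. Write $S_g$ for the closed orientable surface of genus $g\geq2$ and $\MCG(S_g)$ for its mapping class group. A representation of $\pi_1(S_g)$ in $\SL(n,\R)$ is \emph{Fuchsian} if its projectivization is a discrete and faithful representation in $\PSL(2,\R)$ followed by an irreducible representation. It is \emph{Hitchin} if it can be deformed to a Fuchsian one. Hitchin representations are discrete and faithful (Labourie \cite{Lab}, Fock and Goncharov \cite{FG}). We say that $\Lambda$ contains a thin Hitchin representation if the image of one is a thin subgroup of $\Lambda$.

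Audibert \cite{Aud1} proved that many non-uniform lattices of split groups contain infinitely many $\MCG(S_g)$-orbits of thin Hitchin representations for \emph{some} $g$. His main example is
$$\SU(I_n,\sigma;\Z[\sqrt d])=\{A\in\SL(n,\Z[\sqrt d])\mid\sigma(A)^\top A=I_n\},$$
where $d$ is a positive non-square integer and $\sigma$ is the Galois involution. He bends a Fuchsian representation with image in the lattice. The genus obtained in this way tends to infinity along congruence subgroups, since hyperbolic surfaces of a given genus have bounded systole. We ask which genera occur in \emph{all} lattices of a commensurability class.

\begin{thmx}\label{thmA}
Let $n\geq7$ be odd and let $\Lambda<\SL(n,\R)$ be commensurable with a conjugate of $\SU(I_n,\sigma;\Z[\sqrt d])$. For every $g\geq2$, $\Lambda$ contains infinitely many $\MCG(S_g)$-orbits of thin Hitchin representations of $\pi_1(S_g)$.
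\end{thmx}

One might expect the same of every lattice in a split group of higher rank. This is false, and for the class of $\SL(n,\Z)$ we determine exactly when it fails.

\begin{thmx}\label{thmB}
Let $n\geq3$ and $g\geq2$.
\begin{enumerate}
\item If $g$ is odd or $n\not\equiv2\pmod4$, every lattice commensurable with a conjugate of $\SL(n,\Z)$ contains infinitely many $\MCG(S_g)$-orbits of thin Hitchin representations of $\pi_1(S_g)$.
\item If $g$ is even and $n\equiv2\pmod 4$, the congruence subgroup of level $4$ of $\SL(n,\Z)$ contains no Hitchin representation of $\pi_1(S_g)$.
\end{enumerate}
\end{thmx}

In odd prime dimension these two families exhaust the non-uniform lattices \cite[Proposition 1.3]{Aud1}. We therefore get the following.

\begin{corox}\label{corC}
Let $p\geq7$ be prime. Every non-uniform lattice of $\SL(p,\R)$ contains infinitely many $\MCG(S_g)$-orbits of thin Hitchin representations of $\pi_1(S_g)$, for every $g\geq2$.
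\end{corox}

Theorem \ref{thmA} is deduced from its orthogonal analogue. The lattices below appear in \cite{Aud1} for $k\equiv0,3\pmod4$, again with unspecified genus.

\begin{thmx}\label{thmD}
Let $k\geq3$ and let $\Lambda<\SO(I_{k+1,k},\R)$ be commensurable with a conjugate of $\SO(I_{k+1,k},\Z)$. For every $g\geq2$, $\Lambda$ contains infinitely many $\MCG(S_g)$-orbits of thin Hitchin representations of $\pi_1(S_g)$.
\end{thmx}

Thin Hitchin representations in $\SL(n,\Z)$ were found by Long, Reid and Thistlethwaite for $n=3$ \cite{LRT}, and by Long and Thistlethwaite for $n=4$ and for $n$ odd \cite{LT1,LT2}. Families of uniform lattices are treated in \cite{Aud2}. These constructions reach finite index subgroups through covers of the surface. Outside the Hitchin component, Audibert, Douba, Lee and Marquis \cite{ADLM} found thin surface groups in $\SL(n,\Z)$ for all $n\geq4$. Luo and Yu \cite{LY} found genus two surface groups in every uniform lattice of $\PSL(n,\R)$, $n\geq4$, by doubling a Hitchin one-holed torus. They twist by the identity component of the centralizer of the boundary, so their groups are not Hitchin.

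To obtain a Hitchin double, one must twist by an element of the centralizer whose eigenvalues alternate in sign. We call such an element a \emph{flip}. An integral flip is a unit of prescribed signature in the number field generated by the boundary holonomy, and it need not exist. We therefore deform the surface with boundary so that the characteristic polynomial of one boundary curve varies freely. Finding a polynomial that admits a flip amounts to finding a positive moment sequence with two prescribed Hankel determinants. The core of the paper is a local-global principle for this problem. Its proof raises a unit to a power chosen modulo an auxiliary prime, in the spirit of Bass, Milnor and Serre \cite{BMS} and of Carter and Keller \cite{CK}. The prime is supplied by the method of Gupta and Murty \cite{GM} and Heath-Brown \cite{HB} for Artin's conjecture. For orthogonal groups we apply the construction in a Levi subgroup $\GL_k$, an idea related to the noncommutative coordinates of \cite{AGRW}.

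We prove nothing about the other lattices of \cite{Aud1}: the unitary ones with $n=3,5$ or $n$ even, the orthogonal ones with $k=2$ or not split over $\Q$, the symplectic ones, and $\mathbf G_2(\Z)$.

\medskip
\noindent\textbf{Organization of the paper.} Section 1 collects facts on positivity. Section 2 proves the local-global principle, and Section 3 uses it to produce integral flips. Section 4 explains how to pass from $\GL_k$ to $\SO(k+1,k)$. The theorems are proved in Section 5. Theorem \ref{thmB} does not depend on Section 4.

\section{Background on Hitchin representations}

Throughout, $\Gamma(N)$ is the principal congruence subgroup of level $N$ of $\SL(m,\Z)$.

\subsection{Positive tuples of flags}

References for this subsection are \cite{Lus,FG}. Let $\cT_m\subset\GL(m,\R)$ be the set of totally positive matrices. Let $U_{>0}$ and $U^-_{>0}$ be the totally positive parts of the upper and lower unitriangular groups, and $E^+,E^-$ the flags fixed by these two groups. A tuple of flags is \emph{positive} if it is a $\GL(m,\R)$-translate of
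$$(E^+,E^-,u_1E^-,u_1u_2E^-,\dots),\qquad u_i\in U_{>0}.$$
This condition is open, and it is inherited by subtuples, cyclic permutations and reversals.

The \emph{sides} of $(E^+,E^-)$ are the images under diagonal matrices of the \emph{standard side} $U_{>0}E^-=U^-_{>0}E^+$. Sides of other transverse pairs are defined by translation. Each side is a connected component of the set of flags transverse to both flags of the pair. Diagonal sign matrices, modulo $\pm I$, permute the sides simply transitively, and $\Diag(1,-1,1,\dots)$ sends each side to the \emph{opposite} one. Two positive tuples sharing a pair of consecutive flags combine into a positive tuple if and only if they lie on opposite sides of that pair. Invertible totally nonnegative matrices map the standard side into itself.

We call a matrix $c$ \emph{loxodromic} if its eigenvalues are real, distinct and of one sign, the \emph{sign} of $c$. Totally positive matrices are loxodromic. We write $c^+,c^-$ for the attracting and repelling flags of $c$, and call their sides the sides of $c$. A \emph{flip} of $c$ is an invertible matrix commuting with $c$ whose eigenvalues on the ordered eigenlines of $c$ alternate in sign. A flip exchanges opposite sides. The flips of $c$ form two components of its centralizer, exchanged by $-I$.

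\subsection{Surfaces with boundary}

A representation of a compact surface group in $\GL(m,\R)$ is \emph{Hitchin} if it can be deformed to a Fuchsian one through representations with loxodromic boundary holonomies \cite{LM}. We use the following facts, due to Labourie and McShane \cite[\S9]{LM} and to Fock and Goncharov \cite{FG}. For the change of framing see also \cite{GS}.

\begin{itemize}
\item[(H1)] If $\rho$ is Hitchin, then $\rho(\gamma)$ is loxodromic for $\gamma\neq1$, and $\gamma^+\mapsto\rho(\gamma)^+$ sends cyclically ordered tuples to positive tuples. In particular the surface lies on a well-defined side of each boundary holonomy.
\item[(H2)] Suppose that the boundary is non-empty and loxodromic. A \emph{framing} is an equivariant choice of invariant flags for the boundary holonomies. Then $\rho$ is Hitchin if and only if one framing, or equivalently every framing, is positive. Given a decomposition into ideal polygons, a framing is positive if each polygon is positive and adjacent polygons lie on opposite sides of their common edge. Modulo scalars and conjugation, Hitchin representations form an open convex cone in logarithmic coordinates. This cone is defined by the positivity of the logarithms of the ratios of consecutive boundary eigenvalues, which are independent linear forms.
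\item[(H3)] Gluing Hitchin representations along boundary curves gives a Hitchin representation, provided that the pieces lie on opposite sides of each such curve.
\end{itemize}

A tuple $(c_1,\dots,c_j)$ is \emph{Hitchin} if $c_1,\dots,c_j,(c_1\cdots c_j)^{-1}$ are the standard boundary holonomies of a Hitchin representation of the sphere with $j+1$ holes. Deforming to the Fuchsian case gives
\begin{equation}\label{sign}
\operatorname{sign}(c_1\cdots c_j)=(-1)^{(m-1)(j-1)}\textstyle\prod_i\operatorname{sign}(c_i).
\end{equation}

\begin{lemma}\label{pants}
Let $a,c$ be loxodromic and let $\cD$ be a side of $c$. There are $\kappa,\kappa'$ with $\det\kappa=\det\kappa'=\pm1$ such that, for all $\gamma\in\kappa\cT_m\kappa'$, the pair $(\gamma a\gamma^{-1},c)$ is Hitchin and lies on the side $\cD$ of $c$.
\end{lemma}

\begin{proof}
By (H2) we may conjugate $a$ in $\SL(m,\R)$ so that $(a,c)$ has these properties. In a Fuchsian model, the points $(ac)^+$ and $(ca)^+$ cut the circle into an arc containing $a^\pm$ and an arc containing $c^\pm$. The element $c$ maps the first arc into the second, and $a$ maps the second into the first.

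Choose a basis in which $(ac)^+=E^+$, $(ca)^+=E^-$ and $a^+$ is in the standard side. Let $w$ be antidiagonal with alternating entries $\pm1$. By (H1), $aw$ and $w^{-1}c$ are upper triangular and totally nonnegative up to sign. Hence for $\gamma\in\cT_m$ the matrix
$$\gamma a\gamma^{-1}c=\gamma\,(aw)\,(w^{-1}\gamma^{-1}w)\,(w^{-1}c)$$
is totally positive up to sign, and so loxodromic. The lemma follows because $\cT_m\cup\{I\}$ is path connected.
\end{proof}

\begin{lemma}\label{mixing}
Let $\Gamma$ be a lattice of $\SL(m,\R)$, $m\geq2$, and let $\det\gamma_0=\pm1$.
\begin{enumerate}
\item The coset $\gamma_0\Gamma$ meets $\kappa\cT_m\kappa'$ whenever $\det(\gamma_0\kappa\kappa')>0$.
\item Let $s_1,\dots,s_m$ be signs with product $\det\gamma_0$, and let $\mathcal C$ be a non-empty open cone in $\{x_1>\dots>x_m,\ \sum x_i=0\}$. Some element of $\gamma_0\Gamma$ has eigenvalues $s_ie^{x_i}$ with $x\in\mathcal C$.
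\end{enumerate}
\end{lemma}

\begin{proof}
By the Howe--Moore theorem, if $V,V'\subset\SL(m,\R)$ are open and non-empty and $d_j\to\infty$, then $\Gamma$ meets $Vd_jV'$ for large $j$. For (1), take $V,V'\subset\cT_m$ and $d_j$ positive diagonal, and translate. For (2), fix $x\in\mathcal C$ and consider $V\Diag(s_ie^{jx_i})V$ with $V$ a small neighbourhood of $I$. For large $j$, the $i$-th exterior power of any of its elements contracts a narrow cone around $e_1\wedge\dots\wedge e_i$. Its leading eigenvalue is therefore $\prod_{l\leq i}s_le^{jx_l}$, up to a positive factor bounded above and below.
\end{proof}

\section{Arithmetic properties of Hankel determinants}

Let $\mu=(\mu_0,\dots,\mu_{r-1})$ be a sequence, which we also view as the linear form $X^a\mapsto\mu_a$ on polynomials. Put
$$H_{2j-1}=(\mu_{a+b})_{0\leq a,b<j},\qquad H_{2j}=(\mu_{a+b+1})_{0\leq a,b<j},\qquad\Delta_i=\det H_i,$$
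with $\Delta_{-1}=\Delta_0=1$. The determinant $\Delta_i$ depends on $\mu_0,\dots,\mu_{i-1}$ and is affine in $\mu_{i-1}$ with slope $\Delta_{i-2}$. Thus $\Delta_1,\dots,\Delta_r$ are coordinates where none of them vanishes. Over any field,
\begin{equation}\label{somos}
\Delta_i=0\neq\Delta_{i-2}\quad\Longrightarrow\quad\Delta_{i+2}\Delta_{i-1}^2+\Delta_{i+1}^2\Delta_{i-2}=0.
\end{equation}
Indeed, if $H_i$ has size $j$, its kernel is spanned by a monic polynomial $Q$ of degree $j-1$. With $e=\mu(X^{i-j+1}Q)$, row and column operations give $\Delta_{i+1}=e\Delta_{i-1}$ and $\Delta_{i+2}=-e^2\Delta_{i-2}$.

We also need the second orthogonal polynomial
$$P_\mu=\Delta_3X^2-BX+\Delta_4,\qquad B=\mu_0\mu_3-\mu_1\mu_2.$$
Up to scalars it is covariant under affine changes of $X$. When we call it irreducible, we mean in particular that it has degree two.

We write $(\cdot,\cdot)_p$ for the Hilbert symbol and $\cE_p=\prod_{i<j}(a_i,a_j)_p$ for the Hasse invariant of $\langle a_1,\dots,a_m\rangle$.

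\begin{theorem}\label{hankel}
Let $r\geq5$, let $\cS$ be a finite set of primes containing $2$, and let $D,D'$ be positive units of $R=\Z[1/\cS]$. For $p\in\cS$ let $\mu^p\in\Q_p^r$. Assume that
\begin{enumerate}
\item $\Delta_{r-1}(\mu^p)=D$, $\Delta_r(\mu^p)=D'$, and no $\Delta_i(\mu^p)$ vanishes;
\item $P_{\mu^p}$ is irreducible over $\Q_p$;
\item $\prod_{p\in\cS}\cE_p(H_i(\mu^p))=1$ for $i=r-1$ and $i=r$.
\end{enumerate}
Then there is $\mu\in R^r$, arbitrarily close to $\mu^p$ for all $p\in\cS$, such that $H_{r-1}(\mu)$ and $H_r(\mu)$ are positive definite with determinants $D$ and $D'$.
\end{theorem}

We need one input from analytic number theory.

\begin{lemma}\label{artin}
Let $u,v$ be coprime, with $16\mid v$, $u\equiv3\pmod 4$ and $\gcd(\frac{u-1}2,v)=1$. Let $y_1,\dots,y_{17}\in\Q^\times$ be multiplicatively independent. There are infinitely many primes $q\equiv u\pmod v$ such that, for some $i$, the subgroup of $\F_q^\times$ generated by $y_i$ contains all squares.
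\end{lemma}

\begin{proof}
We follow \cite{GM,HB}. By \cite[Lemma 1]{HB}, there are $\gg x/\log^2x$ primes $q\leq x$ in the progression such that all prime factors of $(q-1)/2$ exceed $q^{1/5}$. There are then at most four such factors. If the conclusion fails for $q$, each $y_i$ is an $l$-th power modulo $q$ for one of these factors $l$. Five of the $y_i$ share the same $l$, so they generate a subgroup of order at most $x^{4/5}$. By \cite[Lemma 2]{GM}, a given subgroup of rank $5$ of $\Q^\times$ has image of order at most $Y$ for only $O(Y^{6/5})$ primes. This excludes $O(x^{24/25})$ primes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hankel} for $r=5$]
We may assume that $\mu_2^p\neq0$. For a sequence with $\Delta_4=D$, direct expansion gives
\begin{equation}\label{five}
\Delta_5=\Delta_3\mu_4-Q,\qquad Q=B\mu_3-D\mu_2,\qquad \mu_2Q=D^2+\Delta_3\mu_3^2.
\end{equation}
So we look for $\mu_0,\dots,\mu_3\in R$ with $\Delta_4=D$ such that $\Delta_3$ divides $D'+Q$.

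\emph{Step 1: a normalization.} Choose a positive unit $s$ of $R$ and a prime $w\notin\cS$ such that, with $s_3=sw$, we have
\begin{equation}\label{minusone}
\Delta_3(\mu^p)/s_3\in-1+2p\Z_p\qquad(p\in\cS).
\end{equation}
Add $w$ to $\cS$, with the local sequence given by
$$\mu_1=1,\quad\mu_2=-D^2/D',\quad\mu_3=D+\mu_2^2,\quad\mu_0=(1-s_3)/\mu_2,\quad\mu_4=\mu_3^2/\mu_2.$$
It has $(\Delta_3,\Delta_4,\Delta_5)=(-s_3,D,D')$, and its forms $H_4,H_5$ are unimodular over $\Z_w$. So (3) and \eqref{minusone} still hold. We will not need (2) at $w$.

\emph{Step 2: twisting by a unit.} Given $\mu_0,\dots,\mu_3$ with $\Delta_4=D$, consider the quadratic algebra generated by $\omega$ with $D\omega^2-B\omega+\Delta_3=0$. Since $D\mu_j-B\mu_{j+1}+\Delta_3\mu_{j+2}=0$ for $j=0,1$, there is a linear form $\psi$ on this algebra with $\psi(\omega^i)=\mu_{3-i}$ for $0\leq i\leq3$. The element $\mu_2-\mu_3\omega$ has norm $-D$. Hence
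$$\theta=(\mu_2-\mu_3\omega)^2/D$$
has norm $1$. Define $\mu^{(j)}_{3-i}=\psi(\theta^j\omega^i)$.

The forms $H_4$ and $H_3$ are $\xi\mapsto\psi(\xi^2)$ and $\xi\mapsto\psi(\omega\xi^2)$. Passing from $\mu$ to $\mu^{(j)}$ therefore preserves their determinants and their positivity. It preserves the recurrence above, hence also $B$. Moreover $Q=D\psi(\bar\omega)$ and $\omega\bar\omega=\Delta_3/D$, so
\begin{equation}\label{twist}
Q(\mu^{(j)})\equiv(\mu_2^2/D)^j\,Q(\mu)\pmod{\Delta_3}\qquad(j\geq0).
\end{equation}

For $\mu=\mu^p$ we have $\Tr\theta\in\Z_p$. This is clear for $p=w$. For the other primes it holds because, by (2), $\theta$ has norm $1$ in a field. The same then holds near $\mu^p$. Now $\theta^j=\alpha_j+\beta_j\theta$, where $\alpha_j,\beta_j$ are entries of the $j$-th power of a matrix in $\SL(2,\Z_p)$. Thus, given the required precision, there are neighbourhoods of the $\mu^p$ and an even integer $e$ such that $\mu^{(j)}$ is within that precision of every $\mu^p$ whenever $\mu$ lies in these neighbourhoods and $e\mid j$. Fix $e$. All approximations below are taken fine enough to stay in these neighbourhoods and to preserve Hasse invariants.

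\emph{Step 3: choice of primes.} By Dirichlet's theorem, approximate the $\mu_1^p$ by $\mu_1=s_1q_0$, where $s_1$ is a positive unit of $R$ and $q_0\notin\cS$ is prime. We have $\cE_p(H_4)=(\mu_1,-D)_p$. By (3) and Hilbert reciprocity, $-D$ is a square modulo $q_0$. We can therefore find a positive unit $s_2$ and distinct large primes $q_1,\dots,q_{17}$ such that each $s_2q_i$ approximates the $\mu_2^p$ and has square $-D$ modulo $q_0$.

We ask of a prime $q$ that
\begin{itemize}
\item $s_3q$ approximates the $\Delta_3(\mu^p)$;
\item $s_3q\equiv-\mu_1^2\pmod{q_i}$ for $1\leq i\leq17$;
\item $q\equiv-1$ modulo each prime outside $\cS$ that divides $e$.
\end{itemize}
By \eqref{minusone}, and because the $q_i$ are large, these conditions define a progression as in Lemma \ref{artin}. They also force $\gcd(e,q-1)=2$. Apply the lemma to the numbers $(s_2q_i)^2/D$. We get a large prime $q$ and an index $i$ such that, with $\mu_2=s_2q_i$, the element $(\mu_2^2/D)^e$ generates the squares of $\F_q^\times$. Put
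$$\mu_3=(D+\mu_2^2)/\mu_1,\qquad\mu_0=(s_3q+\mu_1^2)/\mu_2.$$
These numbers lie in $R$, we have $\Delta_3=s_3q$ and $\Delta_4=D$, and $H_3,H_4$ are positive definite.

\emph{Step 4: conclusion.} For $p\in\cS$, the form $H_5(\mu^p)$ is equivalent to $\langle\mu_2,\mu_2\Delta_3,\Delta_3D'\rangle$, whose Hasse invariant is $(\mu_2,-\Delta_3)_p(\Delta_3,-D')_p$. This expression is trivial at infinity. It is trivial at $q_i$ because $-\Delta_3\equiv\mu_1^2$. By (3) and reciprocity it is trivial at $q$, which means that $-D'\mu_2$ is a square modulo $q$.

By \eqref{five}, $Q(\mu)\equiv D^2/\mu_2\pmod q$. So by \eqref{twist} there is a multiple $j$ of $e$ with $Q(\mu^{(j)})\equiv-D'\pmod q$. The sequence $\mu^{(j)}$, completed by $\mu_4=(D'+Q(\mu^{(j)}))/\Delta_3$, is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hankel} for $r\geq6$]
We argue by induction on $r$. Approximate the $\Delta_{r-2}(\mu^p)$ by a number $D''$ which is a positive unit of $R$ times one prime or two distinct primes. These primes are taken outside $\cS$ and congruent to $2$ modulo $3$. After moving the $\mu^p$ slightly, we have $\Delta_{r-2}(\mu^p)=D''$. Let $\cS'$ be $\cS$ together with the new primes.

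For each new prime $q$ we construct $\mu^q\in\Z_q^r$ satisfying (1), (2) and $\Delta_{r-2}=D''$. First choose $\mu_0,\dots,\mu_{r-4}\in\Z_q$ such that $\Delta_1,\dots,\Delta_{r-3}$ are non-zero, $\Delta_{r-4}$ and $\Delta_{r-3}$ are units, and
\begin{equation}\label{local}
D'\Delta_{r-3}^2+D^2\Delta_{r-4}\equiv0\pmod q.
\end{equation}
If $r=6$, take $\mu_0=q$, $\mu_2=0$ and $\mu_1^3\equiv-D^2/D'$. This is possible because $q\equiv2\pmod3$. If $r\geq7$, take $\mu_j\equiv\Tr(\tau\zeta^j)$ for $j\leq3$, with $\tau\in\F_{q^2}^\times$ and $\zeta\in\F_{q^2}\setminus\F_q$. Then $P_\mu$ is irreducible modulo $q$. The residues $\Delta_3\equiv\Nm(\tau)(\zeta-\bar\zeta)^2$ and $\Delta_4\equiv\Nm(\zeta)\Delta_3$ can be any two units, and the later $\Delta_i$ can also be prescribed. So \eqref{local} can be arranged.

Next solve $\Delta_{r-2}=D''$ and $\Delta_{r-1}=D$ for $\mu_{r-3},\mu_{r-2}\in\Z_q$. When $r=6$ this makes $P_\mu$ an Eisenstein polynomial. By \eqref{somos} and \eqref{local}, $\Delta_r\equiv D'\pmod q$ for every $\mu_{r-1}\in\Z_q$. The slope $D''$ has valuation one, so some $\mu_{r-1}\in\Z_q$ gives $\Delta_r=D'$.

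The forms $H_{r-1}(\mu^q)$ and $H_r(\mu^q)$ are unimodular, so (3) holds over $\cS'$. Since $\cE_p(H_r)=\cE_p(H_{r-2})(D'',D''D')_p$, reciprocity gives (3) for $H_{r-2}$ as well. The induction hypothesis provides $\mu_0,\dots,\mu_{r-2}\in\Z[1/\cS']$. Define $\mu_{r-1}$ by $\Delta_r=D'$. The resulting sequence is close to $\mu^p$ for all $p\in\cS'$, hence lies in $R^r$. Finally, $H_r$ is positive definite because $H_{r-2}$ is and $D'>0$.
\end{proof}

\section{Construction of integral flips}

Let $m\geq3$. Put $\varepsilon=-1$ if $m\equiv2\pmod4$ and $\varepsilon=1$ otherwise, and let $\iota=\Diag(\varepsilon,1,\dots,1)$. If $m$ is even, the determinant of every flip has sign $\varepsilon$. If $m$ is odd, this holds for exactly one of the two components of flips.

\begin{proposition}\label{flip}
Let $N\geq3$. There are a multiple $M$ of $N$ and matrices $b_0,z_0\in\GL(m,\Z)$, congruent to $\iota$ modulo $N$, with the following properties. The matrix $b_0^2$ is positive loxodromic and has the eigenvalue $1$, and $b_0$ is a flip of it.

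Let $c\in\Mat_m(\Z)$ be loxodromic, with positive determinant and coprime entries, and with $c\equiv z_0^2\pmod M$. If $\varepsilon=-1$, assume that $c$ has negative sign. Let $\cD$ be a side of $c$. Then there are a $\Gamma(N)$-conjugate $b$ of $b_0$ and $t\in\GL(m,\Z)$ such that
\begin{enumerate}
\item $(b^2,c)$ is Hitchin and lies on the side $\cD$ of $c$;
\item $t$ is a flip of $b^2c$, in a component that can be prescribed if $m$ is even;
\item $t\equiv\iota\pmod N$ and $t-I\in\Mat_m(\Z)\,c$.
\end{enumerate}
\end{proposition}

\subsection{From centralizers to moment sequences}

Let $F$ be a monic polynomial of degree $m$ over a ring, and let $t$ be an element of the algebra of polynomials modulo $F$. Let $\mu(F,t)_i$ be the coefficient of $X^{m-1}$ in the remainder of $X^it$, and write $H=H_{2m-1}$, $H'=H_{2m}$. We recall some classical facts.

We have $\det H=(-1)^{m(m-1)/2}\Nm(t)$ and $\det H'=\Nm(X)\det H$. The map $(F,t)\mapsto\mu$ identifies the pairs where $t$ is invertible with the sequences of length $2m$ where $\det H$ is invertible. A coprime factorization $F=F_1F_2$ gives
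$$\mu(F,t)=\mu(F_1,t/F_2)+\mu(F_2,t/F_1)$$
and splits $H$ and $H'$ orthogonally. Over $\R$, both forms are positive definite if and only if $F$ has distinct positive roots and $t/F'>0$ at each of them. In that case $t$ alternates in sign on the roots.

We apply this to the characteristic polynomial $F$ of a cyclic matrix and to elements $t$ of its centralizer. The next lemma will let us change the sign of one Hasse invariant. Put
$$t^+=\Diag(1,\dots,1,\varepsilon),\qquad t^-=\Diag(-1,-1,1,\dots,1)\,t^+.$$

\begin{lemma}\label{aux}
Let $p>m$ be prime. There is $\delta_*\in\SL(m,\Z_p)$, congruent to $I$ modulo $p$ and commuting with $t^\pm$, with the following properties. Its characteristic polynomial is separable and equal to $F_1F_2$, where $F_1$ belongs to the leading $2\times2$ block. The resultant $\Res(F_1,F_2)$ has odd valuation, and $P_\mu$ is irreducible for $\mu=\mu(F_1F_2,t^-)$.
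\end{lemma}

\begin{proof}
It suffices to find $Y\in\Mat_m(\Z_p)$ with the other properties and to let $\delta_*$ be a scalar multiple of $I+pY$. Take $Y$ block diagonal, with leading block the companion matrix of $F_1=X^2-p$.

If $m=3$, let the last entry be $0$. The resultant is $-p$, and $\mu$ begins with $(-2/p,0,-1,0)$. So $P_\mu$ is proportional to $2X^2-p$.

If $m\geq4$, continue with the companion matrix of $(X-p^j)^2-p$ and the entries $1,\dots,m-4$. The resultant has valuation $2j+1$. As $j\to\infty$, $\mu(F,t^+)$ stays bounded and $p^{-j}F_2(\sqrt p)$ has a non-zero limit. Hence $p^j\mu(F,t^-)$ converges to $\mu(F_1,\tau)$ for some $\tau\neq0$. The polynomial $P$ of this limit is a non-zero multiple of $F_1$, so any large $j$ works.
\end{proof}

\subsection{Proof of Proposition \ref{flip}}

\emph{Step 1: the constants.} By Lemma \ref{mixing}(2), choose $b'\in\SL(m-1,\Z)$, congruent to $I$ modulo $N$, such that the eigenvalues of $b_0=\Diag(\varepsilon,b')$ have distinct moduli and alternate in sign when ordered by modulus. For this we place $\varepsilon$ in second position if $m=3$, and in second or third position if $m\geq4$.

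Fix a prime $p_0>m$ with $p_0\equiv3\pmod 4$ and $p_0\nmid N$, and take $\delta_*$ from Lemma \ref{aux}. Let $M$ be a high power of $Np_0(m+1)!\,|\det(I-b'^2)|$. Choose $z_0$ congruent to $t^+\sqrt{\delta_*}$ modulo the $p_0$-part of $M$, and to $\iota$ modulo the rest of $M$.

\emph{Step 2: an initial pair of pants.} Lemmas \ref{pants} and \ref{mixing} give $\gamma\in\Gamma(M)$ such that $a=\gamma b_0^2\gamma^{-1}$ and $c$ satisfy (1). Let $\varphi=e_1^*\gamma^{-1}$, a primitive covector with $\varphi a=\varphi$.

We can also arrange that $\varphi$ is not an eigenvector of $c$ modulo any prime $p\nmid M$ at which $c$ is not scalar. Let $L(s)$ be a product of elementary matrices $I+s_jE_{i_j,i_j\pm1}$, long enough to map onto $\SL_m$ over every field. By Lemma \ref{mixing}(1) there are integral unimodular $\gamma_1\in\kappa\cT_m$ and $\gamma_2\in\cT_m\kappa'$ with $\gamma_1\gamma_2\in\Gamma(M)$. Then
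$$\gamma=\gamma_1L(Ms)L(Ms')\gamma_2$$
is a valid choice for all tuples $s,s'$ of positive integers. In characteristic zero, the map $(s,s')\mapsto\gamma$ is a submersion wherever one of the two factors is, hence outside codimension two. The matrices $\gamma$ for which $\varphi$ is an eigenvector have codimension $m-1\geq2$. So the bad parameters have codimension at least two, and modulo each prime in question some parameter is good. By Ekedahl's sieve \cite{Eke}, these two properties imply that a positive proportion of parameters are good modulo all these primes.

\emph{Step 3: varying the characteristic polynomial.} Let $\delta=\pm ac$ be the multiple with positive sign, and let $d_0=\det\delta$. If $\varepsilon=-1$ then $\delta=ac$, by \eqref{sign}. The covector $\varphi$ kills no eigenvector of $\delta$, since by (H2) the flags of every framing are transverse. So $\varphi$ is cyclic for $\delta$.

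For $v\in\ker\varphi$, conjugate $a$ by $I+v\varphi$. This replaces $\delta$ by $\delta_v=(I+w\varphi)\delta$, where $w=(I-a)v\in\ker\varphi$. The covector $\varphi$ remains cyclic, and the characteristic polynomial is
\begin{equation}\label{slice}
F_v=F_0-X\,\varphi\operatorname{adj}(XI-\delta)\,w.
\end{equation}
As in pole placement for linear systems, $v\mapsto F_v$ is an affine isomorphism from $\ker\varphi$ onto the monic polynomials of degree $m$ with constant term $F_0(0)$. It is an isomorphism over $R=\Z[1/\cS]$, for a finite set $\cS$ that we take to contain the primes dividing $Md_0$.

\emph{Step 4: local solutions.} For $p\in\cS$ we choose $v_p\in\ker\varphi\cap M\Z_p^m$ and $t_p\in\GL(m,\Z_p)$ commuting with $\delta_{v_p}$, such that
\begin{equation}\label{open}
\det t_p=\varepsilon,\qquad t_p-\iota\in N\Mat_m(\Z_p),\qquad t_p-I\in\Mat_m(\Z_p)\,c.
\end{equation}
The last condition is automatic when $p\mid M$.

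At $p_0$, take $v_{p_0}=0$. The matrix $\delta$ is close to $\pm\delta_*$, so it commutes with conjugates of $t^+$ and $t^-$ by a matrix close to $I$. We let $t_{p_0}$ be one of these two, to be specified in Step 5.

If $\varepsilon=1$, take $v_p=0$ and $t_p=I$ at all other primes.

If $\varepsilon=-1$, take $t_p=I-2\pi$, where $\pi$ is an integral spectral projector for a simple eigenvalue $\lambda\in\Z_p^\times$ of $\delta_{v_p}$. Since $\pi=\lambda^{-1}\pi\delta_{v_p}$, the last condition in \eqref{open} holds. For $p\mid M$, take $v_p=0$. Then $\delta$ is close to $b_0^2$, so we can take $\lambda$ close to $1$ and $t_p$ close to $\iota$.

For $p\nmid M$, it suffices that $F_{v_p}$ have a simple non-zero root modulo $p$. If $c$ is scalar modulo $p$, then $v_p=0$ works. Otherwise, by Step 2, the largest $\delta$-invariant subspace of $\ker\varphi$ modulo $p$ has codimension $j\geq2$. By \eqref{slice}, $F_v$ is modulo $p$ a fixed polynomial of degree $m-j$ times an arbitrary monic polynomial of degree $j$ with a fixed constant term $\alpha$. Take $(X-\lambda)(X^{j-1}-\alpha/\lambda)$ for the latter. Then $\lambda$ is a simple non-zero root except for at most $m+1<p$ values of $\lambda$.

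\emph{Step 5: Hasse invariants.} Let $\eta=(-1)^{(m-1)/2}$ if $m$ is odd, and let $\eta=\pm1$ be arbitrary if $m$ is even. Put $\mu^p=\mu(F_{v_p},\eta t_p)$, so that $\det H=1$ and $\det H'=d_0$.

Passing from $t^+$ to $t^-$ changes the sign of a binary summand $\phi$ of $H$ of determinant $-\Res(F_1,F_2)$ modulo squares. This multiplies $\cE_{p_0}(H)$ by $(-1,\Res(F_1,F_2))_{p_0}=-1$. We choose $t_{p_0}$ so that $\prod_{p\in\cS}\cE_p(H)=1$.

We claim that for every $p\in\cS$
\begin{equation}\label{witt}
H'-H=(-1)^m\eta\,\langle1,-d_0\rangle\quad\text{in the Witt group of }\Q_p.
\end{equation}
For $t_p=I$ this follows from $\mu_0=\dots=\mu_{m-2}=0$, $\mu_{m-1}=\eta$ and the values of the determinants. Inserting a reflection $I-2\pi$ adds $-2\langle\beta\rangle$ to $H$ and $-2\langle\beta\lambda\rangle$ to $H'$, for some $\beta$. These classes agree, because $\lambda$ is a unit, close to $1$ if $p=2$, and hence a sum of two squares. Passing from $t^+$ to $t^-$ adds $-2\phi$ to $H$. It adds $\pm2\phi$ to $H'$, because $\pm\delta$ is a square in $\Q_{p_0}[\delta]$. These classes agree as well, since the Witt group of $\Q_{p_0}$ is killed by $4$. This proves \eqref{witt}.

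It follows that $\cE_p(H')/\cE_p(H)$ equals $1$ for all $p\in\cS$, or equals $(d_0,d_0)_p$ for all $p\in\cS$. By reciprocity, $\prod_{p\in\cS}\cE_p(H')=1$.

\emph{Step 6: irreducibility.} We perturb the local solutions, keeping \eqref{open} and the Hasse invariants, so that $P_{\mu^p}$ is irreducible. For $t^-$ this holds by Lemma \ref{aux}. In the other cases $t_p$ is $I$, or it is a reflection and $m\geq6$. In particular $\Tr(t_p^{-1})\neq0$. The linear forms $\mu_0,\dots,\mu_{m-2}$ in $t$ have the scalars as common kernel. They are therefore local coordinates at $t_p$ on the hypersurface $\det t=\varepsilon$ of the centralizer.
\begin{itemize}
\item If $m=3$, keep $\mu_1=0$. The discriminant of $P_\mu$ is $\mu_0(4\mu_2^3+\mu_0\mu_3^2)$, with $\mu_2$ near $\pm1$. It has odd valuation for suitable small $\mu_0$.
\item If $m=4$, keep $\mu_0=\mu_2=0$. Then $P_\mu=\mu_1(\mu_3-\mu_1X^2)$ with $\mu_3$ near $\pm1$. Take $\mu_1$ small of odd valuation.
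\item If $m\geq5$, we have $\mu_1=\mu_2=\mu_3=0$, after translating $X$ by $\lambda$ in the case of a reflection. Keep $\mu_1=\mu_3=0$, so that $P_\mu=\mu_2(\mu_0X^2-\mu_2)$, and give $\mu_0\mu_2$ odd valuation.
\end{itemize}
A last perturbation makes all the $\Delta_i$ non-zero. This is possible because the variety of pairs $(F,t)$ with given $F(0)$ and $\Nm(t)=\varepsilon$ is smooth, by homogeneity in $t$, and irreducible. Indeed its fibres over $F$ all have dimension $m-1$, and the generic one is a coset of a torus.

\emph{Step 7: conclusion.} Apply Theorem \ref{hankel} with $r=2m$, $D=1$ and $D'=d_0$. The resulting sequence is $\mu(F_v,\eta t)$, where $v$ and $t\in R[\delta_v]$ are defined over $R$ and are close to $v_p$ and $t_p$. Hence $v\in N\Z^m$, and $t$ lies in $\GL(m,\Z)$ and satisfies (3). Since $H$ and $H'$ are positive definite, $\delta_v$ is loxodromic and $t$ is a flip of it, with sign $\eta$ on the first eigenline.

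The polynomials with distinct positive roots and given constant term form a connected set. So $0$ and $v$ are joined by a real path along which all three boundary holonomies stay loxodromic. Thus (1) holds for the conjugate $b$ of $b_0$ by $(I+v\varphi)\gamma$. \qed

\section{Quadrilaterals in $\SO(k+1,k)$}

Let $k\geq3$ and $n=2k+1$. Let $G=\SO(J)$, where $J$ is antidiagonal with alternating entries $\pm1$. Over $\Q$, the form $J$ is equivalent to $\pm I_{k+1,k}$. Put $W^+=\langle e_1,\dots,e_k\rangle$ and $W^-=\langle e_{k+2},\dots,e_n\rangle$. Let $\cU^\pm$ be the unipotent radicals of their stabilizers in $G$, and let $L$ be their common stabilizer. We write $[A]$ for the upper left $k\times k$ block of $A$, and use it to identify $L$ with $\GL_k$. Note that the element $-I_k$ of $L$ is not central in $G$.

A flag is \emph{isotropic} if it is stable under taking orthogonals. The involution of $\SL_n$ defining $G$ preserves $U_{>0}$. So the sides of $(E^+,E^-)$ that contain isotropic flags are permuted simply transitively by the diagonal sign matrices of $G$. The element $K=\Diag((-1)^{k+1-i})$ of $L$ exchanges opposite sides.

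\subsection{Positive quadrilaterals}

A \emph{quadrilateral} is a pair $(x,y)\in\cU^+(\R)\times\cU^-(\R)$ such that $h=[xy]$ is invertible. Write $xy=y'hx'$ with $x'\in\cU^+$ and $y'\in\cU^-$, and set
$$g_{-1}=x^{-1},\quad g_0=I,\quad g_1=y,\quad g_2=yx'^{-1}=x^{-1}y'h,\quad g_{i+4}=g_ih.$$
Then $g_{i-1}^{-1}g_i$ lies in $\cU^+$ for $i$ even and in $\cU^-$ for $i$ odd. The four vertices are $W_i=g_iW^+$ for $i$ even and $W_i=g_iW^-$ for $i$ odd. Edge $i$ joins $W_i$ to $W_{i+1}$.

An \emph{$h$-sequence} is a sequence $(\beta_i)_{i\in\Z}$ of flags of $\R^k$ with $\beta_{i+4}=h^{-1}\beta_i$, in which consecutive terms are transverse. A \emph{frame} of edge $i$ is an element $f_i=g_in_i$, where $n_i\in\GL(k,\R)$ sends $(E^+,E^-)$ to the pair formed by $\beta_i$ and $\beta_{i+1}$, even index first. The frame $f_i$ sends the pair $(E^+,E^-)$ of $\R^n$ to a pair of isotropic flags $F_i,F_{i+1}$, again even index first. The flag $F_i$ contains $W_i$ and depends only on $\beta_i$. In this way $h$-sequences correspond to the quadruples of isotropic flags through the $W_i$ in which adjacent flags are transverse.

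We call the sequence \emph{admissible} if $(F_0,F_1,F_2,F_3)$ is positive. We call the quadrilateral \emph{positive} if it has an admissible sequence.

\begin{lemma}\label{admissible}
If $(x,y)$ is positive, then $h$ is loxodromic and has a side $\cD$ with the following property. Every $h$-sequence in $\cD$ such that $(h^+,\dots,\beta_i,\beta_{i+1},\dots,h^-)$ is positive is admissible.
\end{lemma}

\begin{proof}
Start with an admissible sequence. For $i$ even, let $g_i\beta_i^*$ be the flag cut out on $W_i$ by $F_{i+2}$. The flags cut out on $W_i$ by $F_{i-1},F_i,F_{i+1},F_{i+2}$ form a positive quadruple, because diagonal blocks of elements of $U_{>0}$ are again totally positive unitriangular. So $(\beta_{i-1},\beta_i,\beta_{i+1},\beta_i^*)$ is positive.

We claim that the pentagon $(\beta_i^*,\beta_i,\beta_{i+1},\beta_{i+2},\beta_{i+2}^*)$ is positive. Through $g_i$ and $g_{i+1}$, we read these flags in $\R^n/W_{i+1}^\perp$, which is isomorphic to both $W_i$ and $W_{i+2}$. Choose coordinates with $(F_{i+1},F_i,F_{i+2})=(E^+,E^-,uE^-)$ and $u\in U_{>0}$.

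Let $w_0$ be the longest permutation, let $w_1$ reverse the last $k$ indices, and let $w'=(k+2,\dots,n,k+1,1,\dots,k)$. Then $w_0=w_1w'w_1$, with lengths adding, and $w'\geq w_1$ in the Bruhat order. Lusztig's parametrization gives a corresponding factorization $u=u_1u'u_2$. The lower right $k\times k$ blocks $v_1,v',v_2$ of the three factors are totally positive unitriangular; for $v'$ this uses $w'\geq w_1$. The factor $u_1$ changes only the part of $F_i$ inside $W_i$, and turns it into the trace of $F_{i+2}$. Symmetrically, $u_2$ turns the trace of $F_i$ on $W_{i+2}$ into the corresponding part of $F_{i+2}$. Hence
$$(\beta_{i+1},\beta_i,\beta_i^*,\beta_{i+2}^*,\beta_{i+2})=(E^+,E^-,v_1E^-,v_1v'E^-,v_1v'v_2E^-),$$
which proves the claim.

Consecutive pentagons share an edge $(\beta_i,\beta_i^*)$, and by the first paragraph they lie on opposite sides of it. They thus form a positive strip, which $h^{-1}$ shifts. It follows that $\pm h^{-1}$ is totally positive in a basis adapted to $(\beta_0,\beta_0^*)$. So $h$ is loxodromic, and $(h^+,\dots,\beta_i,\dots,h^-)$ is positive. Let $\cD$ be the side containing the $\beta_i$.

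Take coordinates with $(h^-,h^+)=(E^+,E^-)$ and $\cD$ standard. The sequences in the statement are then $\beta_i=u_iE^-$, with $u_i^{-1}u_{i+1}\in U_{>0}$ and $u_{i+4}=h^{-1}u_ih$. The map $u\mapsto u^{-1}h^{-1}uh$ is a homeomorphism of the unitriangular group. So these sequences are parametrized by four increments in $U_{>0}$, and they form a connected set.

Any path of $h$-sequences can be replaced by one that moves a single $F_i$ at a time. During such a move $F_i$ stays transverse to $F_{i\pm1}$, hence in the same side of this pair. So admissibility is preserved.
\end{proof}

\subsection{A surface of genus two}

Fix a positive quadrilateral, with $h$ and $\cD$ as above. Let $\ell,a\in\SL(k,\R)$ have positive eigenvalues. Assume that $(\ell,a,h)$ is Hitchin and lies on the side $\cD$ of $h$, and that $\ell$ is loxodromic as an element of $G$. Put $\delta=\ell ah$. Given flips $b$ of $a$ and $t$ of $\delta$, define
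\begin{equation}\label{gluing}
A_{-1}=g_{-1}\,b\,g_1^{-1},\quad A_0=ab,\quad A_1=g_1\,t\delta\,g_3^{-1}=y\,t\ell a\,x,\quad A_2=g_2\,t\,g_2^{-1},
\end{equation}
$$C_+=A_0A_1^{-1}A_2A_{-1}^{-1},\qquad C_-=A_0A_{-1}^{-1}A_2A_1^{-1}.$$
Using the two expressions for $g_2$ and the relation $hth^{-1}=(\ell a)^{-1}t\ell a$, we find $C_+\in\cU^+b\ell^{-1}b^{-1}$ and $C_-\in\cU^-\ell^{-1}$. Hence there are unique $u_\pm\in\cU^\pm$ with
$$C_+=u_+b\ell^{-1}b^{-1}u_+^{-1},\qquad C_-=u_-\ell^{-1}u_-^{-1}.$$
For $z\in L$ commuting with $\ell$, the element $Z=u_-zb^{-1}u_+^{-1}$ satisfies $ZC_+Z^{-1}=C_-$. This is a genus two surface relation in $Z$ and the three elements $A_0A_i^{-1}$. We obtain a representation $\rho$ of $\pi_1(S_2)$ in $G(\R)$.

\begin{lemma}\label{genus2}
The sign of $\delta$ is positive. There are components of the centralizers of $a,\delta,\ell$ in $\GL(k,\R)$, varying continuously with $(\ell,a)$, such that $\rho$ is Hitchin when $b,t,z$ lie in them. The first two consist of flips. For such $b,t,z$, the three determinants have the same sign, and $A_0A_{-1}^{-1}$ is conjugate under $L$ to a totally positive matrix.
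\end{lemma}

\begin{proof}
Let $\beta=\ell^+$ and define two $h$-sequences by
\begin{align*}
(\beta_{-1},\dots,\beta_3)&=(a^{-1}\beta,\ b\beta,\ \beta,\ t\beta,\ \delta^{-1}\beta),\\
(\bar\beta_0,\dots,\bar\beta_4)&=(a^{-1}\beta,\ b^{-1}a^{-1}\beta,\ \beta,\ t^{-1}\delta^{-1}\beta,\ \delta^{-1}\beta).
\end{align*}
By (H1), the tuple $(h^+,a^{-1}\beta,a^-,a^+,\beta,\delta^+,\delta^-,\delta^{-1}\beta,h^-)$ is positive, and it remains so when we add its translates by powers of $h$. The flags involving $b$ or $t$ lie on the far side of $a$ or of $\delta$. So both sequences are admissible, by Lemma \ref{admissible}. Let $F_i$ and $\bar F_i$ be the corresponding flags.

The elements $A_{-1},A_0,A_1,A_2$ map the edges $1,0,3,2$ of $(\bar F_i)$ to the edges $-1,0,1,2$ of $(F_i)$. Write $i'$ for the edge mapped to $i$. This glues the two quadrilaterals into a framed torus with two punctures, whose peripheral holonomies are $C_\pm$. By (H1) and the definition of flips, the tuples
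$$(a^{-1}\beta,\ ba^{-1}\beta,\ b\beta,\ ab\beta,\ \beta),\qquad(\beta,\ t\delta\beta,\ t\beta,\ t\delta^{-1}\beta,\ \delta^{-1}\beta)$$
are positive. So in $\R^k$, each gluing puts the two sequences on opposite sides of the common edge.

Choose frames $f_i$ and $\bar f_i$ in which the respective quadrilateral lies on the standard side. By the previous paragraph,
$$f_i^{-1}A_i\bar f_{i'}=\epsilon_iKd_i,$$
where $d_i$ is positive diagonal and $\epsilon_i=\pm I_k\in L$. By (H2), the torus is Hitchin if all $\epsilon_i$ are trivial.

For adjacent edges $i,j$, the definition of a positive triple shows that $f_i^{-1}f_jK$ lies in $U_{>0}$ or in $U^-_{>0}$, up to a positive diagonal factor. The first case occurs when the common vertex is even. The same holds for the $\bar f_i$. Therefore
$$Kf_0^{-1}\,A_0A_{-1}^{-1}\,f_0K=\epsilon_0T^-\epsilon_{-1}T^+,$$
where $T^-$ and $T^+$ are lower and upper triangular totally positive matrices. Since $f_0\in L$ and $[A_0A_{-1}^{-1}]=a$, the sign of $a$ is $\epsilon_{-1}\epsilon_0$. In the same way, $[g_1^{-1}A_1A_2^{-1}g_1]=\delta$ has sign $\epsilon_1\epsilon_2$, and $[C_+]=b\ell^{-1}b^{-1}$ has sign $\epsilon_{-1}\epsilon_0\epsilon_1\epsilon_2$.

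As $a$ and $\ell$ are positive, we get $\epsilon_{-1}=\epsilon_0$ and $\epsilon_1=\epsilon_2$, and $\delta$ is positive. Changing the signs of $b$ and $t$ does not change the flags, and exactly one choice of signs makes all $\epsilon_i$ trivial. For this choice the torus is Hitchin and the last assertion of the lemma holds.

The sides of $C_\pm$ on which the torus lies contain isotropic flags. The centralizer of $\ell$ is a maximal split torus of $G$, so exactly one of its components makes $Z$ glue the two ends on opposite sides. Then $\rho$ is Hitchin by (H3). All these conditions on sides are locally constant.

Finally, the image of $\rho$ consists of diagonalizable elements with positive eigenvalues. It thus lies in the identity component of $G(\R)$, which meets $L$ in $\{\det>0\}$. Applied to $A_0A_2^{-1}$ and $Z$, this gives the assertion on determinants.
\end{proof}

\subsection{Integral quadrilaterals}

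\begin{lemma}\label{integral}
For every even $M_1\geq2$ there is a positive quadrilateral with $x,y\in G(\Z)$ congruent to $I$ modulo $M_1$, with the following properties. The matrix $h$ has positive determinant and coprime entries. If $t\in\GL(k,\Z)$ and $t-I\in\Mat_k(\Z)h$, then $x'^{-1}(\pm t)x'$ is integral, where $\pm t\in L$.
\end{lemma}

\begin{proof}
Identify $W^-$ with the dual of $W^+$. An element of $\cU^\pm$ is then given by a vector $v$ and a skew-symmetric matrix $A$, and its corner block is $A\pm\frac12vv^\top$. Let $x(s)\in\cU^+$ and $y_0\in\cU^-$ have $v=0$ and corner blocks $s(E_{12}-E_{21})$ and $M_1(E_{21}-E_{12})$.

The stabilizer $\GL(k,\R)$ of two transverse maximal isotropic subspaces has an open dense orbit $\mathcal O$ of third subspaces. In the coordinates $(v,A)$ it is defined by $v\neq0$ and $\mathrm{Pf}\neq0$. Here $\mathrm{Pf}$ is the Pfaffian of $A$ for $k$ even, and of $A$ bordered by $v$ for $k$ odd. The orbit has two components, distinguished by the sign of $\mathrm{Pf}$. The determinant of the corner block is a constant times $\mathrm{Pf}^2$.

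Let $M'$ be a high power of $M_1(M_1^4-1)$. Choose an integral $y\in\cU^-$, congruent to $y_0$ modulo $M'$ and with the same entry $A_{12}$. Take it generic, so that $W^-$ lies in the orbit $\mathcal O$ of the pair $(W_0,W_2)=(W^+,yW^+)$. A $2\times2$ computation gives
$$\det[x(s)y]=(1+sM_1)^2.$$
This determinant measures the transversality of $W(s)=x(s)^{-1}W^-$ and $W_2$. So $\mathrm{Pf}(W(s))$ is proportional to $1+sM_1$. Moreover $W_0+W(s)=W_0+W^-$, so the vector coordinate of $W(s)$ is non-zero. Thus $W(M_1)$ and $W(-M_1)$ lie in different components of $\mathcal O$.

Take a positive quadruple of isotropic flags, for instance on a Fuchsian limit curve. After perturbing and translating it, we may assume that $F_0,F_1,F_2$ contain $W_0,W^-,W_2$ and that $F_3$ contains a point of $\mathcal O$. This point is $\kappa W(s)$, for a suitable $s=\pm M_1$ and some $\kappa$ of positive determinant in the stabilizer $\GL(k,\R)$ of $(W_0,W_2)$. In a basis adapted to $(F_0,F_2)$ with $F_3$ on the standard side, applying an element of $\cT_k$ to $F_3$ keeps the quadruple positive.

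By Lemma \ref{mixing}(1), the set $\cT_k\kappa$ contains an element $\gamma\in G(\Z)$ that is congruent to $I$ modulo $M'$ and has $\det[\gamma]=1$. Put $x=[\gamma]\,x(s)\gamma^{-1}\in\cU^+(\Z)$. Then $x^{-1}W^-=\gamma W(s)$, so $(x,y)$ is positive. We have $x\equiv x(s)\pmod{M'}$. Since $y^{-1}\gamma y$ preserves $W^+$ and has determinant $1$ on it, $\det h=(1+sM_1)^2$.

Only the primes $p\mid1+sM_1$ remain to be examined. At such a prime, $h$ and $x'$ are as close as we wish to the matrices $h_0$ and $x_0'$ of the quadrilateral $(x(s),y_0)$. Here $h_0=\Diag(1+sM_1,1+sM_1,1,\dots,1)$, so $h\not\equiv0\pmod p$. Moreover $\Mat_k(\Z_p)h=\Mat_k(\Z_p)h_0$ and $x'\in x'_0\,\cU^+(\Z_p)$.

The element $x_0'$ has $v=0$ and skew-symmetric corner block $A=h_0^{-1}s(E_{12}-E_{21})$. By hypothesis $(t-I)A$ is integral at $p$. Hence so is
$$tAt^\top-A=(t-I)At^\top+A(t-I)^\top,$$
which says that $x_0'^{-1}(\pm t)x_0'$ is integral at $p$.
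\end{proof}

\section{Construction of thin surface groups of given genus}

To certify Zariski-density we use Guichard's classification, proved by Sambarino \cite{Sam}. The Zariski-closure of a Hitchin representation of a closed surface group is either $\PSL(n,\R)$ or, up to finite index and conjugation, one of the following: the irreducible $\PSL(2,\R)$, the symplectic group, $\SO(k+1,k)$ with $n=2k+1$, or $\mathbf G_2(\R)$ with $n=7$. A surface subgroup of one of our lattices has infinite index, since the lattices have property (T).

\subsection{Lattices commensurable with $\SL(n,\Z)$}

\begin{proposition}\label{propSL}
Under the hypotheses of Theorem \ref{thmB}(1), every finite index subgroup of $\SL(n,\Z)$ contains a thin Hitchin representation of $\pi_1(S_g)$.
\end{proposition}

\begin{proof}
By the congruence subgroup property \cite{BMS}, we may take the subgroup to be $\Gamma(N)$ with $N\geq3$. Let $M,z_0$ be given by Proposition \ref{flip} with $m=n$.

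By Lemma \ref{mixing}(2), choose $z_1\in z_0\Gamma(M)$ and $z_2,\dots,z_{g-1}\in\iota\Gamma(M)$ such that $z_i^2$ is positive loxodromic and $z_i$ is a flip of it. Choose the spectrum of $z_1^2$ not invariant under inversion. By Lemmas \ref{pants} and \ref{mixing}(1) and by (H3), we can conjugate $z_2,\dots,z_{g-1}$ successively in $\Gamma(M)$ so that $(z_{g-1}^2,\dots,z_1^2)$ is Hitchin; there is nothing to do if $g=2$.

The product $c=z_{g-1}^2\cdots z_1^2$ is congruent to $z_0^2$ modulo $M$. If $\varepsilon=-1$, then $g$ is odd and $c$ is negative by \eqref{sign}. Apply Proposition \ref{flip} to the side of $c$ opposite to the surface just built, or to any side if $g=2$. We get a Hitchin sphere with $g+1$ holes. Its boundary holonomies have the flips $b,z_{g-1},\dots,z_1,t$, all congruent to $\iota$ modulo $N$.

Glue this sphere to its conjugate by $t$ along $b^2c$. Then glue the remaining boundary curves in pairs, with stable letters $bt^{-1}$ and $z_it^{-1}$. By (H3) the result is a Hitchin representation of $\pi_1(S_g)$, and its image lies in $\Gamma(N)$. No non-trivial power of $z_1^2$ preserves a non-degenerate bilinear form, so the image is Zariski-dense.
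\end{proof}

\subsection{Orthogonal and unitary lattices}

\begin{proposition}\label{propSO}
For $k\geq3$, every finite index subgroup $\Lambda$ of $G(\Z)=\SO(J,\Z)$ contains a thin Hitchin representation of $\pi_1(S_2)$.
\end{proposition}

\begin{proof}
The groups $\cU^\pm$ and $\SL_k\subset L$ lift to the spin group, which has the congruence subgroup property \cite{Mat}. Hence there is $N\geq3$ with the following property.
\begin{itemize}
\item[$(*)$] An element of $G(\Z)$ lies in $\Lambda$ if it is a product of elements of $\cU^\pm(\Q)$ and $\SL(k,\Q)$ that belong to $I+N\Mat_n(\Z_p)$ for all $p\mid N$.
\end{itemize}
Let $M,b_0,z_0$ be given by Proposition \ref{flip} with $m=k$.

\emph{Choice of the data.} Fix an open convex cone $\mathcal C$ as in Lemma \ref{mixing}, such that for $x\in\mathcal C$ the numbers $0,\pm x_i$ are distinct and do not form an arithmetic progression. For every sign vector $s$ with product $\varepsilon$, choose $z_s\in z_0\Gamma(M)$ with eigenvalues $s_ie^{x_i}$, $x\in\mathcal C$. Let $M_1$ be a high power of
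$$M\prod_{s,\pm}\big|\det\big(1-\operatorname{Ad}(z_s^2)\,\big|\,\operatorname{Lie}\cU^\pm\big)\big|,$$
and take the quadrilateral $(x,y)$ of Lemma \ref{integral}.

Consider the real pairs $(\ell,a)$ to which Lemma \ref{genus2} applies and for which the logarithms of the eigenvalues of $\ell$ lie in $\mathcal C$. By (H2) they form a non-empty connected set. So the three components in that lemma have constant sign patterns. Choose $\eta=\pm1$ such that $\eta b_0$ has the pattern required of $b$. Choose $s$ such that $\eta s$ is the pattern required of $z$. The assertion on determinants shows that $s$ has product $\varepsilon$.

Let $z$ be a $\Gamma(M)$-conjugate of $z_s$ such that, with $\ell=z^2$, the pair $(h,\ell)$ is Hitchin and lies on the side $\cD$ of $h$. The matrix $c=h\ell$ satisfies the hypotheses of Proposition \ref{flip}. Indeed, if $k$ is even then $c$ is negative, by \eqref{sign} and the first assertion of Lemma \ref{genus2}.

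Apply Proposition \ref{flip} to the side of $c$ opposite to the pair of pants $(h,\ell)$, and conjugate the resulting flip by $\ell$. We get $b$, $a=b^2$ and $t$ such that $(\ell,a,h)$ is Hitchin, $t$ is a flip of $\delta=\ell ah$, and
$$b\equiv t\equiv z\equiv\iota\pmod N,\qquad t-I\in\Mat_k(\Z)h.$$
The flip $\eta t$ lies in the required component. For $k$ even we prescribe this, and for $k$ odd it follows from the determinants. Thus $(\eta b,\eta t,\eta z)$ defines a Hitchin representation $\rho$.

\emph{The image lies in $\Lambda$.} By \eqref{gluing} and Lemma \ref{integral}, all the $A_i$ lie in $G(\Z)$, and so do $C_\pm$. The unipotent factors of $C_\pm$ are products of conjugates of $x^{\pm1},y^{\pm1},x'^{\pm1},y'^{\pm1}$ by elements of $L$ that are integral and invertible at the primes dividing $M_1$. So these factors are congruent to $I$ modulo $M_1$.

Solving for $u_\pm$ only requires inverting $2$ and $1-\operatorname{Ad}\ell$ on the two graded pieces of $\cU^\pm$. By the choice of $M_1$, the elements $u_\pm$ are therefore integral and congruent to $I$ modulo $N$. The Levi factors $\eta b,\ \eta ab,\ \eta t\ell a,\ \eta t,\ \eta z$ have the same determinant and are congruent modulo $N$. So $(*)$ applies to $Z$ and to each $A_0A_i^{-1}$.

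\emph{Zariski-density.} The eigenvalues of $C_-$ exclude the irreducible $\PSL(2,\R)$. This finishes the proof for $k\geq4$.

For $k=3$ we must also exclude $\mathbf G_2$. Everything above remains valid if $b$ is replaced by $ba^j$, $j\in\Z$, while $a$ is kept. This turns $A_0A_{-1}^{-1}$ into
$$\gamma_j=a\,(a^jy_1a^{-j})\,x,\qquad y_1=(\eta b)\,y\,(\eta b)^{-1}.$$
The eigenvalues of $a$ are $\lambda,1,\lambda^{-1}$ with $\lambda>1$. On the spin module $\bigwedge W^+$, the element $y_1$ acts by contraction with an element of $\bigwedge(W^+)^*$, where $a$ has only the eigenvalues $1,\lambda^{\pm1}$. So the spin trace of $\gamma_j$ is $O(\lambda^{|j|})$.

On the other hand, the coefficient of $\lambda^{-2j}$ in $\Tr\gamma_j$ is a non-zero multiple of $v_1^2w_1^2$. Here $v_1$ and $w_1$ are the first coordinates, in an eigenbasis of $a$, of the vector parts of $x$ and $y_1$. They are non-zero by the Perron--Frobenius theorem, because $\gamma_0$ is conjugate under $L$ to a totally positive matrix and $[\gamma_0]=a$. On $\mathbf G_2$ the spin trace is $\pm(1+\Tr)$. Hence for $j$ very negative, $\gamma_j$ lies in no conjugate of $\mathbf G_2$.
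\end{proof}

\begin{proposition}\label{propSU}
For $n\geq7$ odd, every finite index subgroup $\Lambda$ of $\SU(J,\sigma;\Z[\sqrt d])$ contains a thin Hitchin representation of $\pi_1(S_2)$.
\end{proposition}

\begin{proof}
We bend, as in \cite{JM,Aud1}. Proposition \ref{propSO} gives a Hitchin representation $\rho$ in $\Lambda\cap G(\Z)$. Let $\gamma$ be a non-separating simple closed curve, and let $\pi$ be the orthogonal projector onto the fixed line of $\rho(\gamma)$. This projector is rational. For a unit $\theta>1$ of norm $1$ in $\Z[\sqrt d]$, put
$$B=\theta(I-\pi)+\theta^{1-n}\pi.$$
This matrix is unitary, has determinant $1$ and commutes with $\rho(\gamma)$. After replacing $\theta$ by a power, it lies in $\Lambda$. Multiply the stable letter of $\gamma$ by $B$. The new representation is Hitchin, because $B$ has positive eigenvalues.

If it were not Zariski-dense, it would preserve a symmetric bilinear form. By (H2), the restriction of $\rho$ to the complement of $\gamma$ commutes only with scalars. So this form would be a multiple of $J$. But $B$ does not preserve $J$.
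\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems \ref{thmA}, \ref{thmB}(1) and \ref{thmD}]
For $n$ odd, all non-degenerate $\sigma$-Hermitian forms of rank $n$ over $\Q(\sqrt d)$ are equivalent up to a scalar \cite[\S1]{Aud1}. So, after conjugating and passing to a finite index subgroup, $\Lambda$ is as in Proposition \ref{propSL}, \ref{propSO} or \ref{propSU}. In the last two cases we obtain genus $g$ by restricting to a cover of $S_2$ of degree $g-1$. This preserves Zariski-density.

Following \cite{Aud1}, we distinguish orbits by congruences on traces. For each $j$, apply the propositions to the congruence subgroup of level $j!$ of $\Lambda$. We get a thin Hitchin representation $\rho_j$ of $\pi_1(S_g)$ whose traces are all congruent to $n$ modulo $j!$. The set of squared traces is an invariant of the $\MCG(S_g)$-orbit. If infinitely many $\rho_j$ were in one orbit, all their squared traces would equal $n^2$. This is impossible, because the powers of a loxodromic element have unbounded traces.
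\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
The connected double cover of $\SL(n,\R)$, $n\geq3$, splits over $\Gamma(4)$ \cite{BMS}. So the flat bundle of any representation $\pi_1(S_g)\to\Gamma(4)$ has second Stiefel--Whitney class $w_2=0$.

For $n$ even, the flat bundle of a Hitchin representation is topologically the $(n-1)$-th symmetric power of a plane bundle with Euler number $g-1$. It is thus a sum of plane bundles with Euler numbers $j(g-1)$, for $j=1,3,\dots,n-1$. Hence
$$w_2\equiv(g-1)\,n^2/4\pmod2.$$
This is non-zero when $g$ is even and $n\equiv2\pmod4$.
\end{proof}

\end{document}
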